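# Prescribing uniformization level by level in the $\Sigma^2_n$ hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over any model of $\mathsf{CH}+2^{\aleph_1}=\aleph_2$, a proper $\aleph_2$-cc forcing of size $\aleph_2$ which adds no reals can decide, independently for every $n\ge2$, whether uniformization holds for $\Sigma^2_n$, for $\Pi^2_n$, or for neither. Hence $\Pi^2_n$-uniformization for all $n\geq2$ is compatible with CH and a measurable Woodin cardinal. This answers the first part of a question of Hoffelner. The second part, which includes $n=1$, follows under a determinacy hypothesis of Steel. Over $L$ and $M_\omega$ we realize every pattern at all levels $n\ge1$, together with GCH.

## 1. Introduction

Let $\mathbb R=\omega^\omega$ and let HC be the set of hereditarily countable sets. A formula is $\Sigma^2_n$ if it has the form $\exists X_1\forall X_2\cdots\varphi$, with $n$ alternating quantifiers over subsets of HC and $\varphi$ first order over $(\mathrm{HC},\in,X_1,\dots,X_n)$. The class $\Pi^2_n$ is dual. The corresponding pointclasses of sets of reals are lightface unless we say otherwise. In ZFC they are closed under $\wedge$, $\vee$, recursive substitutions and real quantifiers. A pointclass has *uniformization* if each of its relations $A\subseteq\mathbb R^2$ contains a function with the same domain whose graph is in the pointclass.

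### Previous results

Hoffelner [H1, Theorem 1.1] forces $\Pi^2_n$-uniformization for all $n\geq1$ over $L$, preserving cardinals and adding no reals. From $\omega$ Woodin cardinals with a measurable above, he does the same over $L(\mathbb R)^{M_\omega}$, where projective determinacy (PD) holds [H1, Theorem 1.2]. His iteration has length $\aleph_{\omega+2}$, destroys GCH, and relies on condensation in the ground model. He also shows that $\Sigma^2_n$ and $\Pi^2_n$ never both have uniformization [H1, Lemma 10.9].

His models have no measurable Woodin cardinal, and he asks [H1, Question 1.4]:

> Is $\Pi^2_2$-uniformization consistent with CH and a measurable Woodin cardinal? More generally, is $\Pi^2_n$-uniformization for all $n\geq1$?

Three older results bear on this question.

* Abraham and Shelah [AS] obtain a $\Delta^2_2$ wellorder of the reals, with CH, by small forcing over any model.
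* Woodin proved that if $\kappa$ is a measurable Woodin cardinal, $P\in V_\kappa$, and CH holds in $V$ and $V^P$, then these models satisfy the same $\Sigma^2_1$ statements about reals of $V$ [La, §3.2].
* Steel [St, Corollary 0.6 and Theorem 2.1] derives $\Pi^2_1$-uniformization from CH and *$\omega_1$-open-projective determinacy*. This is the determinacy of the closed games on $\omega$ of length $\omega_1$ whose trees are definable over HC from parameters. By a theorem of Neeman, it holds if every real belongs to a countable $(\omega_1+1)$-iterable mouse with a measurable Woodin cardinal [St, Theorem 0.1].

### New results

A *pattern* is a function $\pi:\{1,2,\dots\}\to\{\Sigma,\Pi,0\}$. A model *realizes $\pi$ at $n$* if the following holds.

* If $\pi(n)=\Sigma$, then $\Sigma^2_n$ has the scale property and uniformization.
* If $\pi(n)=\Pi$, then $\Pi^2_n$ has the scale property and uniformization.
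* If $\pi(n)=0$, then each of $\Sigma^2_n$ and $\Pi^2_n$ contains two disjoint sets which no boldface $\boldsymbol\Delta^2_n$ set separates.

Uniformization for a class implies separation for its dual. So in the last case uniformization fails on both sides, even in boldface.

**Theorem A.** *Assume CH and $2^{\aleph_1}=\aleph_2$, and let $\pi$ be a pattern. There is a proper $\aleph_2$-cc forcing of size $\aleph_2$ which adds no countable sequences of ordinals and whose extensions realize $\pi$ at every $n\geq2$.*

Call a wellorder of $\mathbb R$ *robust* if it has type $\omega_1$ and a single parameter-free $\Sigma^2_1$ formula defines it in $V$ and in all forcing extensions with the same reals.

**Theorem B.** *If in addition there is a robust wellorder, then there is an $\aleph_2$-cc forcing of size $\aleph_2$ which adds no countable sequences of ordinals and whose extensions realize $\pi$ at every $n\geq1$.*

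These forcings preserve cardinals, cofinalities and the continuum function. Theorem B applies to $L$. By [H1, Lemmas 10.5 and 10.6] it also applies to $L(\mathbb R)^{M_\omega}$ and to $M_\omega$ itself. Thus the constant pattern $\Pi$ gives both main theorems of [H1], now with GCH.

**Corollary C.**

1. *Every model of ZFC has an extension with the same reals, by a forcing of size less than $\beth_\omega$, which satisfies CH and $\Pi^2_n$-uniformization for all $n\ge2$. In particular this is consistent with a measurable Woodin cardinal, if such a cardinal is consistent.*
2. *Suppose the ground model has a measurable Woodin cardinal and satisfies either $\omega_1$-open-projective determinacy, or CH together with $\Pi^2_1$-uniformization. Then this extension satisfies $\Pi^2_n$-uniformization for all $n\geq1$.*

**Corollary D.** *The theory $\mathsf{ZFC}+\mathsf{PD}+\mathsf{GCH}+{}$"$\Pi^2_n$-uniformization for all $n\ge1$" is equiconsistent with $\mathsf{ZFC}+\mathsf{PD}$.*

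Corollary C answers Hoffelner's first question outright. It reduces the second to the case $n=1$, and answers it under Steel's hypothesis. I do not know whether that hypothesis can be removed. Woodin's theorem shows that Theorem A cannot be extended to $n=1$ in the presence of a measurable Woodin cardinal.

### Method and credit

Sections 2 and 3 construct a parameter-free $\Sigma^2_2$ coding of subsets of $\omega_1$ over any model of CH, by iterations which are closed under products. Section 4 uses products to compute the theory of the final model in advance, as a monotone function of the coded sets. Section 5 finds suitable fixed points.

The idea of choosing codes in the ground model by monotonicity, and the club coding at level one, come from [H1]. Destroying false codes while preserving true ones is the strategy of [AS]. Slaloms at widely separated scales appear in [GS]. Proposition 2.3 adapts Shelah's argument for not adding reals [Sh, Ch. V], [Ab, §5]. Potential truth is a form of Robinson's infinite forcing [Ro]; related notions, with invariance proved by products, appear in [H1, §6] and, for the projective hierarchy, in [H2]. Our diagrams imitate the back-and-forth constructions of computable structure theory [AK].

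### Standard facts

All iterations have countable support. Our iterands are separative, so $q\le p$ if and only if $q\Vdash p\in\dot G$. The letter $M$, with or without indices, denotes a countable elementary submodel of a large $H_\theta$, and $\delta_M=M\cap\omega_1$.

A *tower* is a countable sequence $\langle M_i:i<\alpha\rangle$ with $\langle M_j:j<i\rangle\in M_i$ for all $i$. A poset $Q$ is *${<}\omega_1$-proper* if for every tower with $Q\in M_0$, each condition in $M_0$ has an extension generic for all $M_i$. Inserting unions at limits gives the usual formulation with continuous towers.

**(F1)** ([Ab, §5], [Sh, Ch. V].) Let $P_\gamma$ be an iteration of ${<}\omega_1$-proper posets, $\xi\le\gamma$, and $\langle M_i:i<\alpha\rangle$ a tower with $P_\gamma,\xi,\alpha\in M_0$. Suppose $q\in P_\xi$ is generic for all $M_i$ and forces "$\dot p\in P_\gamma\cap M_0$ and $\dot p{\restriction}\xi\in\dot G_\xi$". Then some $q'\in P_\gamma$ with $q'{\restriction}\xi=q$ is generic for all $M_i$ and forces $\dot p\in\dot G_\gamma$. In particular $P_\gamma$ is proper.

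**(F2)** ([Ab, §2].) Under CH, an iteration of length at most $\omega_2$ of proper posets of size $\aleph_1$ is $\aleph_2$-cc.

**(F3)** ([Ba, §5].) An iteration $P_\gamma$ of proper posets is equivalent to $P_\xi$ followed by the iteration of the remaining iterands, computed in $V[G_\xi]$.

## 2. Test forcing

Assume CH in this section and the next. Define integers
$$u_k=\prod_{j<k}\ell_j,\qquad w_k=(u_k)^k,\qquad \ell_k=2^{u_k}w_k+1 .$$
Then
$$(k+1)w_k<\ell_k,\qquad\text{and}\qquad 2^{\ell_k}w_j<\ell_j\ \text{ for }k<j.\tag{1}$$
Fix a recursive bijection $2^{<\omega}\to\omega$. For $z\in2^\omega$ let $r_z\subseteq\omega$ be the image of the set of initial segments of $z$. The sets $r_z$ are infinite and pairwise almost disjoint.

A *triple* is $(\beta,k,v)$ with $\beta<\omega_1$, $k<\omega$ and $v<\ell_k$. A *colouring of height $\alpha\le\omega_1$* is a function $f$ on $\alpha\times\omega$ with $f(\beta,k)<\ell_k$, viewed as a set of triples.

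A *ban* is a set $b$ of triples which, for each $(\beta,k)$, omits at least one triple $(\beta,k,v)$. Let $b{\restriction}\alpha$ consist of its triples with $\beta<\alpha$. For colourings, put
$$f'\le_b f\iff f'\supseteq f\ \text{ and }\ (f'\setminus f)\cap b=\varnothing .$$

Let $\delta<\omega_1$ be a nonzero limit ordinal. A *$\delta$-ban* is a ban $b=b{\restriction}\delta$ such that $b{\restriction}\alpha$ is finite for all $\alpha<\delta$. A *$\delta$-test of sort $z$* is an object
$$\tau=(z,\langle(\beta_k,S_k):k\in r_z\rangle),$$
where the $\beta_k<\delta$ converge to $\delta$, $S_k\subseteq\ell_k$ and $|S_k|\le w_k$. It determines the $\delta$-ban
$$B(\tau)=\{(\beta_k,k,v):k\in r_z,\ v\in S_k\}.$$
A colouring $f$ *evades* $\tau$ if $f\cap B(\tau)$ is finite. This is automatic if $f$ has height less than $\delta$.

A *test system with label $X\subseteq\omega_1$* is a sequence $\vec\tau$ of $\delta$-tests $\tau_\delta$, one for each nonzero limit $\delta<\omega_1$, such that the sort of $\tau_\delta$ codes a structure on $\omega$ isomorphic to $(\delta,<,X\cap\delta)$. A colouring *evades* $\vec\tau$ if it evades every $\tau_\delta$.

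Let $Q(\vec\tau)$ consist of the colourings of countable height which evade $\vec\tau$, ordered by extension. It has size $\aleph_1$. Taking the label $\varnothing$ and all $S_k$ empty gives the poset $\mathbb C$ of all countable colourings, which adds a Cohen subset of $\omega_1$.

**Lemma 2.1.** *Let $Q=Q(\vec\tau)$ and $f\in Q$.*

(a) *Given a finite ban $b$ and $\delta$-tests $\rho^i$ $(i<\omega)$, some $\delta$-ban contains $b{\restriction}\delta$ and almost contains every $B(\rho^i)$.*

(b) *If $b$ is a finite ban and $\alpha<\omega_1$ is at least the height of $f$, then some $f'\le_bf$ in $Q$ has height $\alpha$.*

(c) *Let $E\subseteq Q$ and $Q,E,f\in M$, and let $b$ be a $\delta_M$-ban. Suppose that for each $\alpha<\delta_M$ some $f'\in E$ satisfies $f'\le_{b\restriction\alpha}f$. Then some $f'\in E\cap M$ satisfies $f'\le_bf$. The hypothesis holds whenever $E$ is dense.*

*Proof.* (a) Let $\delta_i$ increase to $\delta$. From $B(\rho^i)$ keep the triples $(\beta,k,v)$ with $k\geq i$ and $\beta\geq\delta_i$. For each $k$ at most $(k+1)w_k<\ell_k$ triples are kept, and only finitely many are kept below any $\alpha<\delta$. Delete the finitely many triples whose first two coordinates occur in $b$, and add $b{\restriction}\delta$.

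(b) Use induction on $\alpha$; successor steps are immediate. For a limit $\alpha$ above the height of $f$, take by (a) an $\alpha$-ban $b'\supseteq b{\restriction}\alpha$ which almost contains $B(\tau_\alpha)$. The induction hypothesis, applied to the finite initial parts of $b'$, gives a $\le_{b'}$-descending $\omega$-sequence starting at $f$ with heights cofinal in $\alpha$. Its union evades $\tau_\alpha$, so it is a condition.

(c) Fix in $M$ a function $h$ which assigns to each finite ban $c$ some $h(c)\le_cf$ in $E$, if there is one. A closure argument in $M$ gives $\alpha<\delta_M$ such that $h(c)$ has height less than $\alpha$ whenever $c=c{\restriction}\alpha\in\operatorname{dom}h$. The finite set $b{\restriction}\alpha$ belongs to $M$, and $h(b{\restriction}\alpha)$ is as required. If $E$ is dense, the hypothesis follows by first extending beyond $\alpha$ using (b), and then into $E$. ∎

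By (b), $Q(\vec\tau)$ adds a colouring of height $\omega_1$ which evades $\vec\tau$.

**Lemma 2.2.** *$Q=Q(\vec\tau)$ is ${<}\omega_1$-proper.*

*Proof.* We prove the following by induction on $\alpha\ge1$. If $\langle M_i:i<\alpha\rangle$ is a tower, $Q\in M_0$, $f\in Q\cap M_0$ and $b$ is a finite ban, then some $f'\le_bf$ of height $\delta=\sup_i\delta_{M_i}$ is generic for all $M_i$. Fix a $\delta$-ban $b'\supseteq b{\restriction}\delta$ which almost contains $B(\tau_\delta)$.

If $\alpha=1$, use Lemma 2.1(c) to build a $\le_{b'}$-descending sequence of conditions in $M_0$ meeting all dense sets in $M_0$, and take its union.

If $\alpha=\gamma+1>1$, the induction hypothesis and elementarity give a suitable condition in $M_\gamma$ for the first $\gamma$ models. Apply the case $\alpha=1$ to it and $M_\gamma$.

If $\alpha$ is a limit, let $0=\alpha_0<\alpha_1<\cdots$ be cofinal in $\alpha$ and put $f_0=f$. By induction and elementarity choose $f_{m+1}\le_{b'}f_m$ in $M_{\alpha_{m+1}}$, generic for all $M_i$ with $\alpha_m\le i<\alpha_{m+1}$. Only a finite part of $b'$ matters at each step. The union of the $f_m$ evades $\tau_\delta$ and is as required. ∎

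A *test iteration* is an iteration in which each iterand is forced to be $Q(\vec\tau)$ for a given name for a test system $\vec\tau$. Its *labels* are the labels of these systems.

**Proposition 2.3.** *A test iteration $P_\gamma$ adds no countable sequences of ordinals.*

*Proof.* By induction, assume this for all $P_\zeta$ with $\zeta<\gamma$. Fix $M$ containing the iteration and put $\delta=\delta_M$. The letters $\xi,\eta,\nu,\zeta$ range over $M\cap(\gamma+1)$. For an $M$-generic filter $g\subseteq P_\eta\cap M$, put
$$g_\xi=\{p{\restriction}\xi:p\in g\},\qquad f_\zeta=\bigcup\{f:\exists p\in g\ \ p{\restriction}\zeta\Vdash p(\zeta)=\check f\}\quad(\zeta<\eta).$$
An *$\eta$-approximation* consists of such a $g$ and a tower $\langle M_\zeta:\zeta\in M\cap\eta\rangle$ such that, for each $\zeta<\eta$, we have $M,g_\zeta\in M_\zeta$ and $f_\zeta$ evades every $\delta$-test in $M_\zeta$.

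*Claim 1. Given an $\eta$-approximation, let $\xi\le\eta$ and let $q\in P_\xi$ be a lower bound of $g_\xi$ which is generic for all $M_\zeta$ with $\xi\le\zeta<\eta$. Then $g$ has a lower bound $q'$ with $q'{\restriction}\xi=q$.*

We use induction on $\eta$ and assume $\xi<\eta$. First we show:

$(*)$ If $\xi\le\nu<\eta$, then $g_\nu$ has a lower bound $q''$ with $q''{\restriction}\xi=q$ which is generic for all $M_\zeta$ with $\nu\le\zeta<\eta$.

By the induction hypothesis, $q$ forces that some lower bound $r\in P_\nu$ of $g_\nu$ has $r{\restriction}\xi\in\dot G_\xi$. Since $g_\nu\in M_\nu$ and $q$ is $M_\nu$-generic, $q$ forces that there is such an $r$ in $M_\nu$. Now (F1) gives $(*)$.

If $\eta=\nu+1$, take $q''$ from $(*)$. It forces that $f_\nu$ has height $\delta$, extends $p(\nu)$ for all $p\in g$, and has all its proper initial segments in the $\nu$-th iterand. It also forces that the $\delta$-th test of that iterand lies in $M_\nu[\dot G_\nu]\cap V=M_\nu$. So $f_\nu$ is forced to be a condition, and $q''{}^\frown\check f_\nu$ works.

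If $\eta$ is a limit, apply $(*)$ successively along an $\omega$-sequence cofinal in $M\cap\eta$, and take the union. This bounds $g$, because members of $g$ have supports contained in $M$.

*Claim 2. Let $\xi\le\eta$ and $p\in P_\eta\cap M$. Any $\xi$-approximation whose filter contains $p{\restriction}\xi$ extends to an $\eta$-approximation whose filter contains $p$.*

Again use induction on $\eta>\xi$. In the successor case we may assume $\eta=\xi+1$. Choose $M_\xi$ containing $M$ and the given approximation, and a $\delta$-ban $b$ which almost contains $B(\rho)$ for every $\delta$-test $\rho\in M_\xi$. By Claim 1 the given filter has a lower bound; let $G_\xi$ be generic and contain it. In $V[G_\xi]$, Lemma 2.1(c) gives a $\le_b$-descending $M[G_\xi]$-generic sequence starting at $p(\xi)$. Together with the given filter, it determines an $M$-generic filter on $P_\eta\cap M$. This filter belongs to $V$, since $P_\xi$ adds no countable sequences, and it is as required.

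In the limit case, let $\xi=\nu_0<\nu_1<\cdots$ be cofinal in $M\cap\eta$, and list the dense subsets $D_m$ of $P_\eta$ in $M$. Put $p_0=p$. Suppose we have a $\nu_m$-approximation whose filter $g^m$ contains $p_m{\restriction}\nu_m$. By genericity, choose $p_{m+1}\le p_m$ in $D_m\cap M$ with $p_{m+1}{\restriction}\nu_m\in g^m$. Extend to a $\nu_{m+1}$-approximation containing $p_{m+1}{\restriction}\nu_{m+1}$. The $p_m$ generate an $M$-generic filter whose restrictions are the $g^m$. With the union of the towers, this proves Claim 2.

Apply both claims with $\xi=0$ and $\eta=\gamma$. Every condition in $M$ has an extension which bounds an $M$-generic filter, and so decides every name in $M$ for a countable sequence of ordinals. ∎

The next lemma is what allows us to take products.

**Lemma 2.4.** *Let $W$ be a forcing extension of $V$ with no new countable sequences of ordinals, and let $P_\gamma\in V$ be a test iteration. The same names define a test iteration $P^W_\gamma$ in $W$, and $P_\gamma$ is a dense suborder of $P^W_\gamma$.*

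*Proof.* Use induction on $\gamma$. For $\xi<\gamma$, a $P^W_\xi$-generic filter $G$ over $W$ induces a $P_\xi$-generic filter over $V$. By Proposition 2.3, $V[G]$ and $W[G]$ have the same HC, so they compute the same $\xi$-th iterand. Hence $P_\gamma$ is a suborder of $P^W_\gamma$.

For density at a successor, decide the last coordinate. At uncountable cofinality, supports are bounded. So let $0=\gamma_0<\gamma_1<\cdots$ be cofinal in $\gamma$, and let $r\in P^W_\gamma$.

The condition $r$ forces that for each $m$ the generic filter contains some $p_m\in P_{\gamma_m}$ below $r{\restriction}\gamma_m$. By Proposition 2.3 in $W$, some $r'\le r$ decides such a sequence $\langle p_m\rangle$. The sequence belongs to $V$, and $r'{\restriction}\gamma_m\le p_m$. It suffices to find a lower bound of the $p_m$ in $P_\gamma$, since this will be below $r$.

In $V$ define $U^0_m=\{u\in P_{\gamma_m}:u\le p_m\}$ and
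$$U^{\alpha+1}_m=\bigl\{u\in U^\alpha_m:\{v{\restriction}\gamma_m:v\in U^\alpha_{m+1}\}\text{ is dense below }u\bigr\},$$
taking intersections at limits. These sequences stabilize at some $\langle U_m\rangle\in V$.

By induction on $\alpha$, every $u\in P_{\gamma_m}$ below $r'{\restriction}\gamma_m$ belongs to $U_m^\alpha$. Indeed, for $u'\le u$, the condition $u'{}^\frown r'{\restriction}[\gamma_m,\gamma_{m+1})$ has an extension $v\in P_{\gamma_{m+1}}$, and $v\le r'{\restriction}\gamma_{m+1}$. Thus $U_0$ contains the empty condition $q_0$.

Work in $V$ and take $M$ containing the iteration and the sequences $\langle\gamma_m\rangle$ and $\langle U_m\rangle$. Suppose $q_m\in P_{\gamma_m}$ is $M$-generic and forces that $\dot G_{\gamma_m}$ meets $U_m$. Then it forces that some $v\in U_{m+1}\cap M$ has $v{\restriction}\gamma_m\in\dot G_{\gamma_m}$. By (F1), there is an $M$-generic $q_{m+1}$ with $q_{m+1}{\restriction}\gamma_m=q_m$ forcing that $\dot G_{\gamma_{m+1}}$ meets $U_{m+1}$. The union of the $q_m$ is below every $p_m$. ∎

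## 3. Different labels do not interfere

A *slalom of exponent $m$* is a function $s$ on $\omega_1\times\omega$ with $s(\beta,k)\subseteq\ell_k$ and $|s(\beta,k)|\le(u_k)^m$. A *slalom* is a slalom of some finite exponent.

A test $\tau=(z,\langle(\beta_k,S_k):k\in r_z\rangle)$ *catches* $s$ if $s(\beta_k,k)\subseteq S_k$ for infinitely many $k\in r_z$. It *covers* $M$ if it is a $\delta_M$-test and catches every slalom in $M$. In that case no colouring $F\in M$ of height $\omega_1$ evades $\tau$, because $(\beta,k)\mapsto\{F(\beta,k)\}$ is a slalom.

**Lemma 3.1.** *Let $\vec\rho\in M$ be a test system and $\delta=\delta_M$. Suppose that $\tau$ covers $M$ and that $\tau$ and $\rho_\delta$ have different sorts. Then every condition in $Q(\vec\rho)\cap M$ has an $M$-generic extension forcing that $\tau$ covers $M[\dot G]$.*

*Proof.* Write $\tau$ as above, let $z'$ be the sort of $\rho_\delta$, and put $b=B(\rho_\delta)$.

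*Claim. For every condition $f\in M$, every name $\dot s\in M$ for a slalom and every $k_0$, there are $k\geq k_0$ in $r_z$ and $f'\le_bf$ in $M$ forcing $\dot s(\beta_k,k)\subseteq S_k$.*

Given the claim and Lemma 2.1(c), build a $\le_b$-descending sequence of conditions in $M$ which meets every dense set in $M$ and handles every pair $(\dot s,k_0)$. Its union evades $\rho_\delta$ and is the required condition.

To prove the claim, we may assume by Lemma 2.1(c) that $f$ forces $\dot s$ to have exponent $m$. For $k<\omega$ and $\sigma\in\prod_{j<k}\ell_j$, call a finite ban *$\sigma$-light* if it contains

* no triple of the form $(\beta,j,\sigma(j))$ with $j<k$;
* no triple with middle coordinate $k$;
* at most $w_j$ triples with middle coordinate $j$, for each $j>k$.

By (1), a union of $2^{\ell_k}$ many $\sigma$-light bans is a ban.

For each $\beta<\omega_1$ there is a set $A(\beta,\sigma)\subseteq\ell_k$ such that
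$$\text{for every $\sigma$-light $c$, some $f'\le_cf$ forces }\dot s(\beta,k)=A(\beta,\sigma).\tag{2}$$
Otherwise choose a counterexample $c_A$ for every $A\subseteq\ell_k$. Their union $c$ is a finite ban. By Lemma 2.1(b), some $f'\le_cf$ decides $\dot s(\beta,k)$, say as $A$. This contradicts the choice of $c_A$.

Choose the function $(\beta,\sigma)\mapsto A(\beta,\sigma)$ in $M$, and put
$$s^*(\beta,k)=\bigcup\Bigl\{A(\beta,\sigma):\sigma\in\prod_{j<k}\ell_j\Bigr\}.$$
This is a slalom in $M$ of exponent $m+1$. Since $\tau$ catches it and $r_z\cap r_{z'}$ is finite, there is $k\geq k_0$ in $r_z\setminus r_{z'}$ with $s^*(\beta_k,k)\subseteq S_k$.

For each $j$, the ban $b$ has at most $w_j<\ell_j$ triples with middle coordinate $j$, and it has none for $j=k$. So there is $\sigma\in\prod_{j<k}\ell_j$ such that $b{\restriction}\alpha$ is $\sigma$-light for every $\alpha<\delta$. By (2), the set
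$$E=\{f':f'\Vdash\dot s(\beta_k,k)\subseteq S_k\}\in M$$
satisfies the hypothesis of Lemma 2.1(c). This proves the claim. ∎

**Lemma 3.2.** *Let $P_\gamma\in M$ be a test iteration whose labels are forced to differ from $X\in M$. Suppose $\tau$ covers $M$ and its sort codes $(\delta_M,<,X\cap\delta_M)$. Then every condition in $P_\gamma\cap M$ has an $M$-generic extension forcing that $\tau$ covers $M[\dot G]$.*

*Proof.* Call $q\in P_\xi$ *good* if it is $M$-generic and forces that $\tau$ covers $M[\dot G_\xi]$. We prove the following by induction on $\eta\in M\cap(\gamma+1)$.

> Let $\xi\le\eta$ be in $M$. If $q\in P_\xi$ is good and forces "$\dot p\in P_\eta\cap M$ and $\dot p{\restriction}\xi\in\dot G_\xi$", then some good $q'\in P_\eta$ with $q'{\restriction}\xi=q$ forces $\dot p\in\dot G_\eta$.

In the successor case we may assume $\eta=\xi+1$. The $\xi$-th label lies in $M[G_\xi]$ and differs from $X$, so it differs from $X$ below $\delta_M$. Hence Lemma 3.1 applies to $M[G_\xi]$ in $V[G_\xi]$.

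For limit $\eta>\xi$, let $\xi=\nu_0<\nu_1<\cdots$ be cofinal in $M\cap\eta$. List the dense open subsets $D_m\in M$ of $P_\eta$. List the $P_\eta$-names $\dot s_m\in M$ for slaloms, each infinitely often. Starting with $q$ and $\dot p$, we construct good $q_m\in P_{\nu_m}$ and names $\dot p_m$ such that $q_m$ forces $\dot p_m\in P_\eta\cap M$ and $\dot p_m{\restriction}\nu_m\in\dot G_{\nu_m}$.

Work in $V[G]$, where $G\subseteq P_{\nu_m}$ is generic and contains $q_m$. Choose $p'\le p_m$ in $D_m\cap M$, with $p'{\restriction}\nu_m\in G$, which decides an exponent for $\dot s_m$. In $M[G]$ choose, for all $(\beta,k)$, a condition $p_{\beta,k}\le p'$ with $p_{\beta,k}{\restriction}\nu_m\in G$ which decides $\dot s_m(\beta,k)$. The decided values form a slalom in $M[G]$, which $\tau$ catches. So for some $k\geq m$ in $r_z$, the condition $p_{m+1}=p_{\beta_k,k}$ forces $\dot s_m(\beta_k,k)\subseteq S_k$. It belongs to $M[G]\cap V=M$.

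This defines $\dot p_{m+1}$. The induction hypothesis gives a good $q_{m+1}$ with $q_{m+1}{\restriction}\nu_m=q_m$ which forces $\dot p_{m+1}{\restriction}\nu_{m+1}\in\dot G_{\nu_{m+1}}$.

Let $q'$ be the union of the $q_m$. It forces $\dot p_m{\restriction}\nu_l\in\dot G_{\nu_l}$ for all $m,l$. Since supports of conditions in $M$ are contained in $M$, it forces $\dot p_m\in\dot G_\eta$ for all $m$. Hence $q'$ is good. ∎

**Proposition 3.3.** *Let $X\subseteq\omega_1$. Then $\mathbb C$ adds a test system $\vec\tau$ with label $X$ which no colouring of height $\omega_1$ evades, in any further extension by a test iteration whose labels are forced to differ from $X$.*

*Proof.* The poset of countable initial segments of test systems with label $X$ is isomorphic to the tree $(2^{\aleph_0})^{<\omega_1}$, and so is $\mathbb C$. Let $\vec\tau$ be the generic system. In $V[\vec\tau]$, consider an iteration $P$ as in the statement, $p\in P$, and a name $\dot F$ for a colouring of height $\omega_1$. By Lemma 3.2, it suffices to find a model containing $X,P,p,\dot F$ which is covered by a term of $\vec\tau$.

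We argue by density in $V$. Take $M$ containing $X$, a given condition, and names for $P,p,\dot F$. Put $\delta=\delta_M$. The union of an $M$-generic sequence determines the tests below $\delta$. It also determines an exponent $m_i$ and the restriction to $\delta\times\omega$ of each slalom $s_i$ $(i<\omega)$ with a name in $M$.

Choose $z$ coding $(\delta,<,X\cap\delta)$, and ordinals $\beta_k$ converging to $\delta$. Split $r_z$ into infinitely many infinite sets. For $k\geq m_i$ in the $i$-th set put $S_k=s_i(\beta_k,k)$, which has size at most $w_k$. Let the other $S_k$ be empty. Appending this test as $\tau_\delta$ forces that it covers $M[\vec\tau]$. ∎

## 4. Potential truth

All universes $N$ in this section satisfy $\mathsf{ZFC}+\mathsf{CH}+2^{\aleph_1}=\aleph_2$. By (F2) and Proposition 2.3, test iterations of length at most $\omega_2$ are $\aleph_2$-cc, have size at most $\aleph_2$ when nice names are used, and preserve these hypotheses.

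### Diagrams

A *node* is a sequence $a=(n,t,Y_1,\dots,Y_l)$ with $n\geq2$, $t\in\mathbb R$, $0\le l<n$ and $Y_i\subseteq\omega_1$. Its *rank* is $n-l$. It is a *root* if $l=0$. If its rank exceeds $1$, its *children* are the nodes $a^\frown Y$. We identify nodes with nonempty subsets of $\omega_1$ by coding $(n,l,t)$ below $\omega$, and $Y_i$ on the ordinals $\omega(1+\alpha)+i$.

A *diagram* is a function $d$ into $\{0,1\}$ whose domain is a set of $\aleph_1$ nodes, containing all roots and closed under parents, such that:

* **(D1)** nodes of rank $1$ have value $0$;
* **(D2)** if a child has value $0$, its parent has value $1$.

A test iteration *respects* $d$ if its labels are forced to lie outside $\operatorname{dom}d$. In particular $\mathbb C$ respects every diagram.

A *position* is a pair $(N,d)$ with $d$ a diagram in $N$. A position $(N',e)$ *extends* $(N,d)$ if

* $N'$ is a generic extension of $N$ by a test iteration of length less than $\omega_2$ which respects $d$, and
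* $e\cap N=d$; that is, $e\supseteq d$ and no node of $\operatorname{dom}e\setminus\operatorname{dom}d$ belongs to $N$.

Extension is transitive, since test iterations can be concatenated by (F3).

**Lemma 4.1.** *Suppose $(N[G_0],e_0)$ and $(N[G_1],e_1)$ extend $(N,d)$ by iterations $P^0$ and $P^1$, and $G_0\times G_1$ is generic for $P^0\times P^1$. Then $(N[G_0][G_1],e_0\cup e_1)$ extends both.*

*Proof.* Mutual genericity gives $N[G_0]\cap N[G_1]=N$. So the two domains intersect in $\operatorname{dom}d$, the union $e_0\cup e_1$ is a diagram, and $(e_0\cup e_1)\cap N[G_0]=e_0$.

By Lemma 2.4, $P^1$ is dense in a test iteration of $N[G_0]$ with the same labels. For any generic $H\subseteq P^1$ over $N[G_0]$, these labels lie in $N[H]\setminus\operatorname{dom}d$, whereas $\operatorname{dom}e_0\cap N[H]=\operatorname{dom}d$. So this iteration respects $e_0$. The other side is symmetric. ∎

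### The relation $\models^*$

We consider formulas built from first-order formulas over HC by $\neg$, $\wedge$ and existential quantifiers over subsets of HC. Parameters are subsets of HC in $N$, which includes reals and nodes. Define $(N,d)\models^*\varphi$ by recursion:

* for first-order $\varphi$ it means that $\varphi$ is true;
* $\neg$ and $\wedge$ have their classical clauses;
* $(N,d)\models^*\exists Y\psi(Y)$ if some extension $(N',e)$ of $(N,d)$ and some $Y\in N'$ satisfy $(N',e)\models^*\psi(Y)$.

Formally, the last clause says in $N$ that some condition of some such iteration forces the existence of $e$ and $Y$. All the posets and names involved can be taken in $H_{\omega_3}$. The recursion therefore translates $\varphi$ effectively into a first-order formula over $H_{\omega_3}$, and $\models^*$ is definable in $N$ uniformly in $\varphi$.

**Lemma 4.2.** *If $(N',e)$ extends $(N,d)$ and $\varphi$ has parameters in $N$, then $(N,d)\models^*\varphi$ if and only if $(N',e)\models^*\varphi$.*

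*Proof.* Use induction on $\varphi$. Only the case $\exists Y\psi$ needs an argument, and the direction from right to left is transitivity. Conversely, take a condition witnessing the statement in $N$, and a filter $H$ containing it which is generic over $N'$. This gives an extension $(N[H],e_1)\models^*\psi(Y)$. By Lemma 4.1, $(N'[H],e\cup e_1)$ extends both this position and $(N',e)$. By the induction hypothesis, $(N'[H],e\cup e_1)\models^*\psi(Y)$. ∎

**Proposition 4.3.** *For every position $(N,d)$ there is a test iteration $P(d)\in N$ of length $\omega_2$ such that, for every generic $G$ and every $\varphi$ with parameters in $N$,*
$$N[G]\models\varphi\iff(N,d)\models^*\varphi .$$

*Proof.* We build the iteration in $\omega_2$ blocks, each of length less than $\omega_2$. Write $N_\xi$ for the extension by the first $\xi$ blocks. We also build names for diagrams $d_\xi\in N_\xi$, starting with $d_0=d$ and taking unions at limits. By (F2) and $2^{\aleph_1}=\aleph_2$, the usual bookkeeping presents each formula $\exists Y\psi$, with each tuple of nice names for its parameters, at unboundedly many stages.

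Suppose the statement presented at $\xi$ satisfies $(N_\xi,d_\xi)\models^*\exists Y\psi$. Choose a witnessing iteration $R$, condition $r$ and name $\dot e$. Force with $R$, obtaining $H$. Put $d_{\xi+1}=\dot e^H$ if $r\in H$. If $r\notin H$, or if there is no witness, put $d_{\xi+1}=d_\xi$. In all cases, pad the block with copies of $\mathbb C$ to a positive length fixed in $N$; this is possible by the chain condition. By construction and (F3), $(N_\eta,d_\eta)$ extends $(N_\xi,d_\xi)$ whenever $\xi\le\eta<\omega_2$.

We show by induction on $\varphi$, for all $\xi$ and all parameters in $N_\xi$, that $N[G]\models\varphi$ if and only if $(N_\xi,d_\xi)\models^*\varphi$. Since HC never changes, only the case $\exists Y\psi$ needs proof.

If $N[G]\models\psi(Y)$, then $Y\in N_\eta$ for some $\eta\geq\xi$, by the chain condition. By induction, $(N_\eta,d_\eta)$ witnesses $(N_\xi,d_\xi)\models^*\exists Y\psi$.

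Conversely, let $p\in G$ force $(N_\xi,d_\xi)\models^*\exists Y\psi$. Given $p'\le p$, choose a stage $\eta\geq\xi$ beyond its support at which this statement is presented. By Lemma 4.2, $p'$ forces that a witness is chosen there, and we can extend $p'$ to force $r\in H$. By density, this happens in $N[G]$ for some $\eta$. Then $(N_\eta[H],d_{\eta+1})\models^*\psi(Y)$ for some $Y$. Lemma 4.2 transfers this to $(N_{\eta+1},d_{\eta+1})$, and induction gives $N[G]\models\psi(Y)$. ∎

### Reading the diagram

Let $\operatorname{Code}(X)$ be the parameter-free $\Sigma^2_2$ formula
$$\exists\vec\tau\,\bigl[\vec\tau\text{ is a test system with label }X\ \wedge\ \neg\exists F\,(F\text{ is a colouring of height }\omega_1\text{ evading }\vec\tau)\bigr].$$
Let $\chi_1(a)$ be a false first-order formula, and put
$$\chi_{m+1}(a):\quad\exists a'\,\bigl[a'\text{ is a child of }a\ \wedge\ \operatorname{Code}(a')\ \wedge\ \neg\chi_m(a')\bigr].$$
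For $m\geq2$, $\chi_m$ is equivalent in ZFC to a $\Sigma^2_m$ formula.

**Lemma 4.4.** *Let $(N,d)$ be a position.*

(a) *For $X\subseteq\omega_1$ in $N$, $(N,d)\models^*\operatorname{Code}(X)$ if and only if $X\in\operatorname{dom}d$.*

(b) *For $a\in\operatorname{dom}d$ of rank $m$, $(N,d)\models^*\chi_m(a)$ if and only if $d(a)=1$.*

*Proof.* (a) If $X\in\operatorname{dom}d$, add $\vec\tau$ by Proposition 3.3. No extension of $(N[\vec\tau],d)$ contains a colouring of height $\omega_1$ evading it.

If $X\notin\operatorname{dom}d$, then $X\notin\operatorname{dom}e$ for every extension $(N',e)$. So for any test system $\vec\tau\in N'$ with label $X$, the forcing $Q(\vec\tau)$ respects $e$, and it adds such a colouring.

(b) Use induction on $m$. The case $m=1$ is (D1), so let $m>1$. If $d(a)=1$, force with $\mathbb C$, take a new $Y\subseteq\omega_1$, and add $a^\frown Y$ to $d$ with value $0$. By (a) and induction, this extension witnesses $\chi_m(a)$.

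If $d(a)=0$, consider an extension $(N',e)$ and a child $a'$ of $a$ with $(N',e)\models^*\operatorname{Code}(a')$. Then $a'\in\operatorname{dom}e$ by (a), and $e(a')=1$ by (D2). By induction $(N',e)\models^*\chi_{m-1}(a')$. So $\chi_m(a)$ has no witness. ∎

From now on, write a $\Sigma^2_n$ formula as $\exists Y\psi$ with $\psi$ first order if $n=1$, and as $\exists Y\neg\psi$ with $\psi\in\Sigma^2_{n-1}$ if $n>1$.

**Lemma 4.5.** *Let $d,d'\in N$ be diagrams with the same domain. Suppose they agree on nodes of rank less than $n$, and $d\le d'$ on nodes of rank $n$. For every $\Sigma^2_n$ statement $\varphi$ with parameters in $N$,*
$$(N,d)\models^*\varphi\ \Longrightarrow\ (N,d')\models^*\varphi .$$

*Proof.* Use induction on $n$. Let $(N',e)$ and $Y$ witness the left side. The same iterations respect $d$ and $d'$. So if $n=1$, then $(N',d')$ and $Y$ witness the right side.

Let $n>1$ and $\varphi=\exists Y\neg\psi$. Define $e'$ on $\operatorname{dom}e$ by
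$$e'(a)=\begin{cases}d'(a)&\text{if }a\in\operatorname{dom}d,\\ e(a)&\text{if }a\notin\operatorname{dom}d\text{ has rank less than }n,\\ 1&\text{otherwise.}\end{cases}$$
Then $e'=e$ at ranks below $n$, and $e'\geq e$ at rank $n$. In particular (D1) holds. For (D2), consider a child $a'$ with $e'(a')=0$ and its parent $a$. If $a'\in\operatorname{dom}d$, use (D2) for $d'$. Otherwise $a'$ has rank less than $n$ and $e(a')=0$, so $e'(a)\geq e(a)=1$.

Thus $(N',e')$ extends $(N,d')$. If $(N',e')\models^*\psi(Y)$, the induction hypothesis would give $(N',e)\models^*\psi(Y)$, which is false. Hence $(N',e')$ and $Y$ witness $\varphi$. ∎

## 5. Proofs of Theorems A and B

Put $n_0=2$ for Theorem A and $n_0=1$ for Theorem B. First add a generic function
$$c:\omega\times2\times\mathbb R\to3$$
by countable conditions, and let $V_1=V[c]$. This forcing is countably closed and has size $\aleph_1$. Let $\varphi_{n,k}(x)$, $k<\omega$, list the $\Sigma^2_n$ formulas in one real variable.

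**Proposition 5.1.** *In $V_1$, to each sequence $\vec T=\langle T_n:n\geq n_0\rangle$ of sets of reals we can assign a forcing $\mathbb F(\vec T)$ and sets $\operatorname{Th}_n(\vec T)\subseteq\omega\times\mathbb R$ such that, for all $n\ge n_0$:*

1. *$\mathbb F(\vec T)$ is $\aleph_2$-cc, has size $\aleph_2$ and adds no countable sequences of ordinals. It is proper if $n_0=2$.*
2. *It forces that $T_n$ is lightface $\Sigma^2_n$ and that $\operatorname{Th}_n(\vec T)=\{(k,x):\varphi_{n,k}(x)\}$.*
3. *$\operatorname{Th}_n(\vec T)$ depends only on $T_{n_0},\dots,T_n$, and is increasing in $T_n$.*
4. *The function $\operatorname{Th}$ is definable in $V_1$ from parameters in $V$.*

*Proof.* Let $d=d_{\vec T}$ be the diagram whose domain is the set of roots, with $d(n,t)=1$ if and only if $t\in T_n$.

For $n_0=2$, put
$$\mathbb F(\vec T)=P(d),\qquad\operatorname{Th}_n(\vec T)=\{(k,x):(V_1,d)\models^*\varphi_{n,k}(x)\}.$$
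Apply Proposition 4.3 and Lemmas 4.4 and 4.5.

For $n_0=1$, we first obtain definable stationary sets in $V$ from the robust wellorder $\prec$, by an argument going back to Sierpiński. Let $x_\alpha$ be the $\alpha$-th real, read as a sequence of reals $\langle(x_\alpha)_m:m<\omega\rangle$. For $\omega\le\delta<\omega_1$, let $o_\delta:\omega\to\delta$ be the bijection given by the $\prec$-least code for $\delta$, and put $h_m(\delta)=(x_{o_\delta(m)})_m$.

For some $m$, the set $h_m^{-1}\{y\}$ is stationary for every real $y$. Otherwise there is $\alpha$ such that $h_m^{-1}\{(x_\alpha)_m\}$ is nonstationary for every $m$. But these countably many sets together contain every infinite $\delta>\alpha$.

Fix such an $m$ and put $E_t=h_m^{-1}\{0^\frown t\}$. The sets $E_t$ are disjoint and stationary, and their union is costationary. This persists in $V_1$. In any extension with the same reals, "$E_t$ is nonstationary" is a lightface $\Sigma^2_1$ property of $t$. Indeed, $E_t$ is uniformly first-order definable over $(\mathrm{HC},\in,\prec)$, and $\prec$ is the unique strict linear order of $\mathbb R$ all of whose pairs satisfy the given $\Sigma^2_1$ formula.

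In $V_1$, let $\mathbb K(T)$ be the countable support product, over $(t,i)\in T\times\omega_1$, of the posets of closed bounded subsets of $\omega_1\setminus E_t$, ordered by end extension. It has size $\aleph_1$ and makes $E_t$ nonstationary for $t\in T$. If $\delta_M\notin\bigcup_{t\in T}E_t$, every $M$-generic sequence has a lower bound, obtained by adding $\delta_M$ at each coordinate used. Hence $\mathbb K(T)$ adds no countable sequences and keeps $E_t$ stationary for $t\notin T$. A permutation of the indices $i$ can make the supports of any two conditions disjoint. So the trivial condition decides every statement with parameters in $V_1$.

Put $\mathbb F(\vec T)=\mathbb K(T_1)*\dot P(d)$ and
$$\operatorname{Th}_n(\vec T)=\{(k,x):\mathbb K(T_1)\text{ forces }(V_1[\dot G],d)\models^*\varphi_{n,k}(x)\}.$$
Since $P(d)$ is proper, the final model satisfies $T_1=\{t:E_t\text{ is nonstationary}\}$. Everything now follows as before, except that $\operatorname{Th}_1$ is increasing in $T_1$.

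For this, let $T_1\subseteq T_1'$. An extension $W$ by $\mathbb K(T_1')$ is a forcing extension of an extension $N$ by $\mathbb K(T_1)$, with the same countable sequences. Suppose a condition in a test iteration of $N$ respecting $d$ forces a $\Sigma^2_1$ statement. By Lemma 2.4, it forces the same statement in the corresponding iteration of $W$, which also respects $d$. ∎

We now define $T_n$ by recursion on $n\geq n_0$. The required forcing adds $c$ and then forces with $\mathbb F(\vec T)$. By Proposition 5.1(3), $\operatorname{Th}_n$ is determined once $T_n$ has been chosen. We identify tuples of integers and reals with reals by recursive bijections, and we fix in $V$ a wellorder of $\Omega=\omega\times\mathbb R$.

### The cases $\pi(n)=\Sigma$ and $\pi(n)=\Pi$

Let $\Gamma$ be $\Sigma^2_n$ or $\Pi^2_n$, respectively. For $Z\subseteq\Omega^2$ put
$$\Phi(Z)=\begin{cases}\operatorname{Th}_n(T_{n_0},\dots,T_{n-1},Z)&\text{if }\pi(n)=\Sigma,\\ \Omega\setminus\operatorname{Th}_n(T_{n_0},\dots,T_{n-1},\Omega^2\setminus Z)&\text{if }\pi(n)=\Pi.\end{cases}$$
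In both cases $\Phi$ is increasing. Define distinct $v_\xi\in\Omega$ by recursion. Given $v_\eta$ for $\eta<\xi$, put
$$Z_\xi=\{(v_\eta,v):\eta<\xi,\ v\in\Omega\setminus\{v_\zeta:\zeta\le\eta\}\},$$
and let $v_\xi$ be the least element of $\Phi(Z_\xi)$ not yet chosen. At some stage $\lambda$ there is none. The sets $Z_\xi$ increase, so for $Z=Z_\lambda$ we have
$$\Phi(Z)=\{v_\xi:\xi<\lambda\}.$$
Put $T_n=Z$ if $\pi(n)=\Sigma$, and $T_n=\Omega^2\setminus Z$ if $\pi(n)=\Pi$.

In the final model $Z\in\Gamma$, and every $A\subseteq\mathbb R$ in $\Gamma$ has the form $\{x:(k,x)\in\Phi(Z)\}$ for some $k$. For $x\in A$ let $\|x\|$ be the $\xi$ with $v_\xi=(k,x)$, and put $\|x\|=\infty$ for $x\notin A$. The relation
$$x<^*x'\iff x\in A\wedge\|x\|<\|x'\|\iff((k,x),(k,x'))\in Z$$
is in $\Gamma$. So is the relation $x\le^*x'$ given by "$x<^*x'$, or $x=x'\in A$". Thus $\|\cdot\|$ is an injective $\Gamma$-norm on $A$.

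Repeating this norm $\omega$ times gives a $\Gamma$-scale, because a sequence in $A$ with eventually constant norm is eventually constant. If $A$ is a set of pairs, it is uniformized by the $\Gamma$ relation
$$\{(x,y):\forall y'\ (x,y)\le^*(x,y')\}.$$

### The case $\pi(n)=0$

For $i,j<2$ put $A^j_i=\{x:c(n,j,x)=i\}$, and let
$$T_n=\{(0,i,x):i<2,\ x\in A^0_i\}\cup\{(1,i,x):i<2,\ x\notin A^1_i\}.$$
In the final model, $A^0_0,A^0_1$ are disjoint $\Sigma^2_n$ sets and $A^1_0,A^1_1$ are disjoint $\Pi^2_n$ sets.

Suppose that for some $j$ there are complementary boldface $\boldsymbol\Sigma^2_n$ sets $D_0\supseteq A^j_0$ and $D_1\supseteq A^j_1$. Fix formulas and real parameters defining them. By Proposition 5.1(2), the sets $D_i$ can be read off from $\operatorname{Th}_n(\vec T)$. By Proposition 5.1(4), the assertion that the sets read off in this way are complementary and contain the $A^j_i$ is a statement in $V[c]$ about $c$ and parameters from $V$. Let a countable $p\subseteq c$ force it.

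By genericity, there is $x$ with $(n,j,x)\notin\operatorname{dom}p$ and $c(n,j,x)=2$. Let $i$ be such that $x\in D_i$. Change the value $c(n,j,x)$ to $1-i$, obtaining $c'$. Then $c'$ is generic, $p\subseteq c'$ and $V[c']=V_1$. Use primes for the objects defined from $c'$. We have $T'_m=T_m$ for $m<n$, the sets $D'_0,D'_1$ are disjoint, and $x\in D'_{1-i}$. Now apply Proposition 5.1(3).

* If $j=0$, then $T_n\subseteq T'_n$, so $x\in D_i\subseteq D'_i$.
* If $j=1$, then $T'_n\subseteq T_n$, so $x\in D'_{1-i}\subseteq D_{1-i}$.

Both contradict disjointness. This completes the proofs of Theorems A and B. ∎

## 6. Proofs of the corollaries

**Proof of Corollary C.** (1) Add a Cohen subset of $\omega_1$, and then one of $\omega_2$. This countably closed forcing yields CH and $2^{\aleph_1}=\aleph_2$. Apply Theorem A to the constant pattern $\Pi$. The whole forcing has size less than $\beth_\omega$, so it preserves measurable cardinals and Woodin cardinals [LS], [HW].

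(2) Suppose first that the ground model satisfies CH and $\Pi^2_1$-uniformization. No reals are added, so by Woodin's theorem each $\Pi^2_1$ formula defines the same relation in the extension. Thus $\Pi^2_1$-uniformization persists.

Now assume $\omega_1$-open-projective determinacy instead. This hypothesis survives the countably closed preparation. Indeed, the trees and countable positions are unchanged, so winning strategies for the closed player remain winning. If a new play defeated a strategy for the open player, a descending $\omega_1$-sequence of conditions deciding its initial segments would give such a play in the ground model.

Steel's theorem therefore gives $\Pi^2_1$-uniformization after the preparation. The previous argument preserves it through the remaining forcing. ∎

**Proof of Corollary D.** Assume PD. We construct an inner model of $\mathsf{ZFC}+\mathsf{PD}+\mathsf{GCH}$ with a robust wellorder, in the spirit of Becker's models [Be].

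By Moschovakis's uniformization theorem [Mo], each parameter-free formula $\psi_k(x,y)$ of second-order arithmetic has a Skolem function $h_k:\mathbb R\to\mathbb R$ definable there without parameters. Choose the one whose definition has the least Gödel number. Put
$$H=\{(x,k,i,j):h_k(x)(i)=j\},\qquad N=L[H].$$
The reals of $N$ are closed under all $h_k$, so they form an elementary submodel of second-order arithmetic. Hence $N\models\mathsf{PD}$, and $H\cap N$ has the same definition in $N$ as $H$ has in $V$.

Transitive collapses of elementary submodels fix tuples of reals and integers, so the hierarchy $L_\alpha[H]$ satisfies condensation. Thus $N\models\mathsf{GCH}$, and in $N$ the canonical wellorder of the reals has type $\omega_1$ and is definable over $(\mathrm{HC},\in,H)$.

The predicate $H$ is first-order definable from the satisfaction relation of second-order arithmetic. That relation is the unique solution of Tarski's conditions, and it depends only on the reals. Quantifying existentially over it shows that the wellorder is robust in $N$.

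Apply Theorem B in $N$ to the constant pattern $\Pi$. The forcing preserves GCH, and it preserves PD because it adds no reals. The converse consistency implication is trivial. ∎
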